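\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=2.3cm,top=2cm,right=2.3cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}

\title{On the number of bound states of three planar particles \\ with a point or weak pair attraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that three particles of equal mass in the plane, interacting pairwise through identical point potentials, have exactly two bound states. Both states are bosonic and rotation invariant, and no eigenvalue is embedded in the continuous spectrum. We also prove that the three-body Schr\"odinger operator with a bounded short-range pair potential of negative integral has exactly two discrete eigenvalues for all sufficiently weak couplings, and that their ratios to the two-body energy converge to universal constants. This confirms a prediction that goes back to numerical work of Bruch and Tjon in 1979. The main step compares the exchange kernel of the three-body problem with the covariance of a Brownian bridge. No computer assistance is used.
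\end{abstract}

\section{Introduction}

Three quantum particles of unit mass that move in the plane and attract one another only on contact are governed by a self-adjoint operator with the formal expression
\begin{align}\label{Formal}
H\,=\,-\frac12\sum_{i=1}^3\Delta_{x_i}\,-\,c\sum_{i<j}\delta(x_i-x_j)\,,\hspace{.7cm}x_1,x_2,x_3\in\R^2\,,
\end{align}
from which we always remove the motion of the center of mass. The coupling constant $c$ must be renormalized. The one parameter that survives is the binding energy $\lambda>0$ of an isolated pair, and the essential spectrum of $H$ is $[-\lambda,\infty)$. Dell'Antonio, Figari, and Teta~\cite{DFT} constructed such operators for any number of particles through quadratic forms, and Dimock and Rajeev~\cite{DR} gave a construction through resolvents. They are limits of Schr\"odinger operators with rescaled pair potentials, as shown by Gu, Quastel, and Tsai~\cite{GQT} in their work on the moments of the critical two-dimensional stochastic heat equation, and by Griesemer and Hofacker~\cite{GH} in the norm resolvent sense.

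Since $\lambda$ is the only scale, every eigenvalue of $H$ is a universal multiple of it. In 1979 Bruch and Tjon~\cite{BT} studied three identical planar bosons with a weak pair attraction. Solving the momentum-space integral equations numerically, they found two bound states. Their calculation was refined by Nielsen, Fedorov, and Jensen~\cite{NFJ}, Hammer and Son~\cite{HS}, and Kartavtsev and Malykh~\cite{KM}, and the accepted values of the energies are
\begin{align}\label{Numerics}
-16.522688\,\lambda\hspace{1cm}\text{and}\hspace{1cm}-1.2704091\,\lambda\,.
\end{align}
In the physics literature, the statement that there are just these two states serves as the planar counterpart of the Efimov effect; see the review~\cite[Sec.\ 7.2.1]{NE}. The expectation that for an ordinary potential both states appear as soon as the pair binds is recorded as a conjecture in~\cite[Sec.\ I]{KM}.

To our knowledge, the count has not been proved. For planar systems with short-range potentials, the work of Vugal'ter and Zhislin~\cite{VZ} and of Barth, Bitter, and Vugalter~\cite{BBV} gives conditions under which the discrete spectrum is finite, without determining its size. For point interactions, the spectral bounds in~\cite{DFT,DR,GQT} and their recent improvement by Li and Wang~\cite{LW} concern the bottom of the spectrum. Exact counts are known for some other three-body problems, such as the negative hydrogen ion~\cite{Hill} and lattice particles at strong coupling~\cite{Dolgopolov}. In the present problem, the difficulty lies at the threshold $-\lambda$. The relative motion of a bound pair and the third particle is itself two-dimensional, so the Birman--Schwinger operator diverges there. Moreover, resolvent convergence cannot transfer a count from point interactions to ordinary potentials, because it does not detect eigenvalues that merge with the threshold in the limit.

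In this article, we prove that~(\ref{Formal}) has exactly two eigenvalues. No statistics or angular momentum is imposed, and eigenvalues inside the essential spectrum are also excluded. We then prove that the discrete spectrum consists of exactly two eigenvalues when the point interaction is replaced by a sufficiently weak short-range potential of negative integral, which may change sign. The two universal constants are characterized as eigenvalues of an explicit one-dimensional integral operator. We do not certify the decimals in~(\ref{Numerics}).

The count reduces to finding the number of negative eigenvalues of $\log x-2K$ on $L^2([1,\infty))$, where $K$ has the kernel $((x+y-\frac34)^2-xy)^{-1/2}$. We regard $K$ as the covariance of a Gaussian process and condition the process to vanish at the threshold $x=1$. This is a version of the rank-one subtraction familiar from bounds on the number of bound states in low dimensions~\cite{Newton}. The main point is that, in the variable $1/x$, the conditioned covariance is strictly dominated as an operator by the covariance of a Brownian bridge. The inequality fails pointwise. However, the quotient of the two operators has a nonnegative kernel, and an explicit Doob transform makes this kernel strictly sub-Markovian. The passage from there to an operator inequality is the classical argument for symmetrizable operators~\cite{Lax}, and positive test functions are used in a similar way for spectral gaps in~\cite{CW}. The comparison problem is solved by Laguerre polynomials.

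\section{Model formulation and main results}\label{SecMain}

We define the operator~(\ref{Formal}) in Section~\ref{SubsecModel}, allowing the three pairs to have different strengths. Our results for point interactions and for ordinary potentials are stated in Sections~\ref{SubsecPoint} \&~\ref{SubsecWeak}, respectively.

\subsection{The Hamiltonian and its principal operator}\label{SubsecModel}

Let $\Pi$ be the set of $(k_1,k_2,k_3)\in(\R^2)^3$ with $k_1+k_2+k_3=0$, equipped with the measure $dk_1\,dk_2$. The free Hamiltonian $H_0$ on $L^2(\Pi)$ is multiplication by $\frac12\sum_i|k_i|^2$. We label a pair of particles by the index $i$ of the remaining particle. If $(i,j,l)$ is a cyclic permutation of $(1,2,3)$, then the Jacobi momenta of pair $i$ are $p=k_i$ and $k=\frac12(k_j-k_l)$. With $q=k_j$, the measure on $\Pi$ is $dp\,dk=dp\,dq$, and
\begin{align}\label{Kinetic}
H_0\,=\,|k|^2+\tfrac34|p|^2\,=\,|p|^2+|q|^2+p\cdot q\,.
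\end{align}
For $E>0$, define a multiplication operator and an integral operator on $L^2(\R^2)$ by
\begin{align*}
V_E(p)\,:=\,\log\big(E+\tfrac34|p|^2\big)\hspace{.7cm}\text{and}\hspace{.7cm}K_E(p,q)\,:=\,\frac1\pi\,\frac{1}{E+|p|^2+|q|^2+p\cdot q}\,.
\end{align*}
We abbreviate $V:=V_1$ and $K:=K_1$. The \textit{exchange operator} $K_E$ is bounded, by Hilbert's inequality, since its kernel is at most $(|p|^2+|q|^2)^{-1}$.

Fix a nonempty set $I\subset\{1,2,3\}$ of interacting pairs and binding energies $\lambda_i>0$ for $i\in I$, and put $\lambda_*:=\max_{i\in I}\lambda_i$. A \textit{charge} is an element $f=(f_i)_{i\in I}$ of $L^2(\R^2)^I$ with $\langle f,Vf\rangle<\infty$. Here and below, $\langle f,Af\rangle$ denotes the quadratic form of $A$. Define
\begin{align}\label{DefTheta}
G_Ef\,:=\,\frac{1}{\sqrt\pi}\,\frac{\sum_{i\in I}f_i(k_i)}{H_0+E}\hspace{.7cm}\text{and}\hspace{.7cm}(\Theta_Ef)_i\,:=\,(V_E-\log\lambda_i)\,f_i\,-\sum_{j\in I\backslash\{i\}}K_Ef_j\,.
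\end{align}
The self-adjoint operator $\Theta_E$ is called the \textit{principal operator}. On functions $\psi=\varphi+G_Ef$, with $\varphi\in D(H_0^{1/2})$ and $f$ a charge, consider the quadratic form
\begin{align}\label{DefForm}
\mathbf{q}(\psi,\psi)\,:=\,\big\|(H_0+E)^{1/2}\varphi\big\|^2\,-\,E\,\|\psi\|^2\,+\,\langle f,\Theta_Ef\rangle\,.
\end{align}
Up to normalization and the removal of the center of mass, this is the form of~\cite{DFT}. For a self-adjoint operator $A$ bounded from below, let $n_-(A)$ denote the dimension of its spectral subspace for $(-\infty,0)$. Equivalently, $n_-(A)$ is the supremum of the dimensions of the subspaces on which the form of $A$ is negative definite. The next proposition collects standard facts, and we include a proof in Appendix~\ref{AppendixForm}.

\begin{proposition}\label{PropForm}
The function $\psi$ determines its charge $f$. The charge, the form $\mathbf{q}$, and its domain do not depend on $E>0$. The form is closed and bounded from below, and its operator $H$ has the following properties.
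\begin{enumerate}[(i)]
\item For every $E>0$, we have $n_-(H+E)=n_-(\Theta_E)$ and $\ker(H+E)=G_E\ker\Theta_E$.
\item If $H\psi=z\psi$ and $\psi$ has charge $f$, then $z\|\psi\|^2=-\|f\|^2$.
\item The spectrum of $H$ contains $[-\lambda_*,\infty)$.
\end{enumerate}
\end{proposition}

\subsection{The eigenvalues for point interactions}\label{SubsecPoint}

The two theorems below are proved in Section~\ref{SubsecProofs}.

\begin{theorem}\label{ThmMain}
There exist constants $b_0>b_1>1$ such that the following statements hold whenever all three pairs interact with the same binding energy $\lambda>0$.
\begin{enumerate}[(i)]
\item The spectrum of $H$ is $\{-b_0\lambda,\,-b_1\lambda\}\cup[-\lambda,\infty)$.
\item The eigenvalues $-b_0\lambda$ and $-b_1\lambda$ are simple. Their eigenfunctions are invariant under permutations of the particles and under rotations of the plane.
\item $H$ has no eigenvalue in $[-\lambda,\infty)$.
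\end{enumerate}
\end{theorem}

\begin{remark}
The numbers $-\log b_0$ and $-\log b_1$ are the only eigenvalues of $V-2K$ on radial functions. By (ii), three identical bosons have exactly two bound states, and two identical fermions together with a third particle of the same mass have none.
\end{remark}

\begin{theorem}\label{ThmUnequal}
Fix arbitrary binding energies $\lambda_i>0$ for $i\in I$. The part of the spectrum of $H$ below $-\lambda_*$ is empty when $|I|=1$, consists of one simple eigenvalue when $|I|=2$, and consists of one or two eigenvalues, counted with multiplicity, when $|I|=3$.
\end{theorem}

\subsection{The eigenvalues for a weak pair potential}\label{SubsecWeak}

Let $v:\R^2\rightarrow\R$ be bounded, measurable, and even. Assume that for some $\delta\in(0,1]$
\begin{align}\label{Assumption}
\int_{\R^2}|x|^{2\delta}\,|v(x)|\,dx\,<\,\infty\hspace{.7cm}\text{and}\hspace{.7cm}\int_{\R^2}v(x)\,dx\,>\,0\,.
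\end{align}
For $g>0$, let $H_g$ be the operator obtained by removing the center of mass from
$$-\frac12\sum_{i=1}^3\Delta_{x_i}\,-\,g\sum_{i<j}v(x_i-x_j)\,.$$
When $g$ is small, the pair Hamiltonian $-\Delta-gv$ on $L^2(\R^2)$ has a single negative eigenvalue $-e_g$; see Simon~\cite{Simon} or Lemma~\ref{LemmaPair} below. Since $v$ is relatively compact with respect to $-\Delta$, the HVZ theorem~\cite[Ch.\ 3]{CFKS} states that the essential spectrum of $H_g$ is $[-e_g,\infty)$. We prove the following theorem in Section~\ref{SubsecProofWeak}.

\begin{theorem}\label{ThmWeak}
There exists a $g_0>0$ such that for every $g\in(0,g_0)$ the discrete spectrum of $H_g$ consists of exactly two eigenvalues $E_0(g)<E_1(g)<-e_g$. They are simple, their eigenfunctions are invariant under permutations of the particles, and
$$\lim_{g\searrow0}\,\frac{E_0(g)}{e_g}\,=\,-b_0\,,\hspace{1cm}\lim_{g\searrow0}\,\frac{E_1(g)}{e_g}\,=\,-b_1\,,$$
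where $b_0$ and $b_1$ are the constants of Theorem~\ref{ThmMain}.
\end{theorem}

\subsection{Outline of the remaining sections}

\begin{itemize}
\item Section~\ref{SecRadial} contains the comparison with the Brownian bridge and the trial functions that produce two bound states.
\item In Section~\ref{SecCount}, we treat the other symmetry sectors and the embedded eigenvalues, and we prove Theorems~\ref{ThmMain} \&~\ref{ThmUnequal}.
\item In Section~\ref{SecWeak}, we prove Theorem~\ref{ThmWeak} by a perturbation argument that is valid at the threshold itself.
\item The lemmas stated in Sections~\ref{SecRadial}--\ref{SecWeak} are proved in Section~\ref{SecLemmas}.
\end{itemize}
The letter $C$ denotes a finite constant that may change from line to line.

\section{The exchange operator on radial functions}\label{SecRadial}

Through the variable $x=1+\frac34|p|^2$, we identify the radial functions in $L^2(\R^2)$ with $L^2([1,\infty))$, dropping a constant factor from the norm. Then $V$ is multiplication by $\log x$. The average of $(S+b\cos\phi)^{-1}$ over $\phi$ is $(S^2-b^2)^{-1/2}$ for $S>|b|$, so $K$ has the kernel
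\begin{align}\label{DefQ}
K(x,y)\,=\,\frac{1}{\sqrt{Q(x,y)}}\,,\hspace{.5cm}\text{where}\hspace{.2cm}Q(x,y)\,:=\,\big(x+y-\tfrac54\big)^2-(x-1)(y-1)\,=\,\big(x+y-\tfrac34\big)^2-xy\,.
\end{align}
The first expression shows that
\begin{align}\label{QLower}
Q(x,y)\,\geq\,\tfrac34\big(x+y-\tfrac54\big)^2\,,\hspace{.7cm}x,y\geq1\,.
\end{align}
Put $\beta(x):=K(x,1)=(x-\frac14)^{-1}$, so that $K(1,1)=\frac43$, and define the kernels
\begin{align*}
K^{\circ}(x,y)\,:=\,K(x,y)-\tfrac34\,\beta(x)\,\beta(y)\hspace{.7cm}\text{and}\hspace{.7cm}\Gamma(x,y)\,:=\,\min\Big(\frac1x,\frac1y\Big)-\frac1{xy}\,.
\end{align*}
Both vanish when $x=1$ or $y=1$. All three kernels are $O((x+y)^{-1})$. Hence they define bounded operators on $L^2([1,\infty))$, and they can be applied pointwise to any $f$ with $\int_1^\infty|f(y)|\,y^{-1}dy<\infty$. If such an $f$ is continuous, then $u=\Gamma f$ is the unique solution of
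\begin{align}\label{Green}
-(x^2u')'\,=\,f\,,\hspace{.7cm}u(1)\,=\,u(\infty)\,=\,0\,.
\end{align}
We write $\Lambda:=\log\frac43$. The elementary bounds $2\frac{x-1}{x+1}\leq\log x\leq\frac12(x-\frac1x)$ for $x\geq1$ give
\begin{align}\label{LambdaBounds}
\tfrac27\,\leq\,\Lambda\,<\,\tfrac3{10}\,.
\end{align}

\subsection{Comparison with the covariance of a Brownian bridge}

The lemma below contains the computations on which our upper bound rests. Its proof is in Section~\ref{SubsecLemmaKernel}.

\begin{lemma}\label{LemmaKernel}
Define $\rho_1(x):=x^{-1}$ and $\rho_2(x):=x^{-1/2}$.
\begin{enumerate}[(i)]
\item For every $x\geq1$, the function $y\mapsto yK^{\circ}(x,y)$ is concave on $[1,\infty)$.
\item For every $x\geq1$, we have $\displaystyle(K\rho_1)(x)=\frac{\Lambda+\log x}{x-\frac34}$.
\item There exist $a>0$ and $\theta\in(0,1)$ such that $\rho:=\rho_1+a\rho_2$ satisfies $K^{\circ}\rho\leq\theta\,\Gamma\rho$ pointwise on $[1,\infty)$.
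\end{enumerate}
\end{lemma}

The concavity in (i) allows us to turn the inequality for the single function $\rho$ into an inequality between operators.

\begin{proposition}\label{PropCompare}
For $\theta\in(0,1)$ as in Lemma~\ref{LemmaKernel}, we have $\langle f,K^{\circ}f\rangle\leq\theta\,\langle f,\Gamma f\rangle$ for all $f\in L^2([1,\infty))$.
\end{proposition}

\begin{proof}
For $s,t\in(0,1]$, put
$$\kappa(s,t)\,:=\,K^{\circ}\Big(\frac1s,\frac1t\Big)\,=\,\frac{st}{\sqrt{(s+t-\frac34st)^2-st}}\,-\,\frac34\,\frac{st}{(1-\frac s4)(1-\frac t4)}\,.$$
The polynomial under the root has no terms of degree less than two, and by~(\ref{QLower}) it is bounded from below on $[0,1]^2$ by a positive multiple of $(s+t)^2$. Thus $\kappa$ is smooth on $[0,1]^2\backslash\{(0,0)\}$, vanishes on the boundary of the square, and satisfies
\begin{align}\label{KappaBounds}
|\partial_t\kappa(s,t)|\,\leq\,C\hspace{.7cm}\text{and}\hspace{.7cm}|\partial_s\partial_t\kappa(s,t)|\,\leq\,\frac{C}{s+t}\,.
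\end{align}
Equip the real Sobolev space $H^1_0(0,1)$ with the inner product $[u,\tilde u]:=\int_0^1u'\tilde u'\,ds$. For $u\in H_0^1(0,1)$ and $s\in(0,1]$, define
\begin{align}\label{DefT}
(Tu)(s)\,:=\,\int_0^1\partial_t\kappa(s,t)\,u'(t)\,dt\,=\,\int_0^1T(s,t)\,u(t)\,dt\,,\hspace{.5cm}\text{where}\hspace{.2cm}T(s,t)\,:=\,-\partial_t^2\kappa(s,t)\,.
\end{align}
The function $Tu$ vanishes at $s=1$, and it tends to zero as $s\searrow0$ by dominated convergence. Its derivative is obtained from $u'$ by applying the symmetric kernel $\partial_s\partial_t\kappa$. By~(\ref{KappaBounds}) and Hilbert's inequality, $T$ is therefore a bounded self-adjoint operator on $H_0^1(0,1)$. With $x=1/s$ and $y=1/t$, the chain rule and (i) of Lemma~\ref{LemmaKernel} give
$$T(s,t)\,=\,-y^3\,\partial_y^2\big(yK^{\circ}(x,y)\big)\,\geq\,0\,.$$

Given $f$ with $\int_1^\infty|f(y)|\,y^{-1}dy<\infty$, put $u_f(s):=(\Gamma f)(1/s)$. The function $\min(t,r)-tr$ is the Dirichlet Green's function of $-\partial_t^2$ on $[0,1]$, so $\int_0^1T(s,t)(\min(t,r)-tr)\,dt=\kappa(s,r)$. Fubini's theorem yields
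\begin{align}\label{Intertwine}
\int_0^1T(s,t)\,u_f(t)\,dt\,=\,(K^{\circ}f)(1/s)\,.
\end{align}
In particular, $h:=u_\rho$ satisfies $\int_0^1T(s,t)h(t)\,dt\leq\theta h(s)$ by (iii) of Lemma~\ref{LemmaKernel}. In other words, the Doob transform $h(s)^{-1}T(s,t)h(t)$ is a nonnegative kernel of total mass at most $\theta$. By~(\ref{Green}) we have $(\Gamma\rho_1)(x)=x^{-1}\log x$, and hence $h(s)\geq s\log\frac1s\geq s(1-s)$.

Now let $f$ be real, continuous, and compactly supported in $(1,\infty)$. Then $u_f\in H_0^1(0,1)$, we have $|u_f|\leq Ch$, and
\begin{align}\label{Pairing}
[u_f,u]\,=\,\int_1^\infty f(y)\,u(1/y)\,dy\,,\hspace{.7cm}u\in H_0^1(0,1)\,.
\end{align}
Induction gives $|T^nu_f|\leq C\theta^nh$ with $C$ independent of $n$, and so $[u_f,T^{2n}u_f]=O(\theta^{2n})$ by~(\ref{Pairing}). It follows that the spectral measure of $T$ associated with $u_f$ is supported on $[-\theta,\theta]$. Using~(\ref{Intertwine}) and~(\ref{Pairing}), we conclude that
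$$\langle f,K^{\circ}f\rangle\,=\,[u_f,Tu_f]\,\leq\,\theta\,[u_f,u_f]\,=\,\theta\,\langle f,\Gamma f\rangle\,.$$
The operators $K^{\circ}$ and $\Gamma$ are bounded and have real symmetric kernels, so the inequality extends to all of $L^2([1,\infty))$.
\end{proof}

The operator $\Gamma$ can be diagonalized relative to $V$. We prove the resulting bounds in Section~\ref{SubsecLemmaLaguerre}.

\begin{lemma}\label{LemmaLaguerre}
For every $f\in L^2([1,\infty))$ with $\langle f,Vf\rangle<\infty$, we have
$$\langle f,\Gamma f\rangle\,\leq\,\langle f,Vf\rangle\hspace{.7cm}\text{and}\hspace{.7cm}2\,\langle f,\Gamma f\rangle\,\leq\,\langle f,Vf\rangle\,+\,|\langle V\rho_1,f\rangle|^2\,.$$
\end{lemma}

\subsection{Two trial functions}

For $n\geq2$, let $d_n$ be the probability density equal to $((x-1)\log n)^{-1}$ on $[1+n^{-2},1+n^{-1}]$ and zero elsewhere. Since $\log x\leq x-1$, we have $\langle d_n,Vd_n\rangle\leq1/\log n$. The densities $d_n$ concentrate at $x=1$, so by (ii) of Lemma~\ref{LemmaKernel}, as $n\rightarrow\infty$
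\begin{align}\label{Limits}
\langle d_n,Vd_n\rangle\rightarrow0\,,\hspace{.6cm}\langle d_n,V\rho_1\rangle\rightarrow0\,,\hspace{.6cm}\langle d_n,Kd_n\rangle\rightarrow\tfrac43\,,\hspace{.6cm}\langle d_n,K\rho_1\rangle\rightarrow4\Lambda\,.
\end{align}

\begin{proposition}\label{PropTrial}
For large $n$, the form of $V-2K$ is negative definite on the two-dimensional span of $d_n$ and $\rho_1$.
\end{proposition}

\begin{proof}
We have $\langle\rho_1,V\rho_1\rangle=1$. Part (ii) of Lemma~\ref{LemmaKernel} and the substitution $r=\frac{3}{4x}$ give
$$\langle\rho_1,K\rho_1\rangle\,=\,\frac43\int_0^{3/4}\frac{\log\frac1r}{1-r}\,dr\,\geq\,\frac43\Big(\frac{\pi^2}{6}-\Lambda\Big)\,>\,\frac74\,.$$
Here we used that the integrand has integral $\pi^2/6$ over $(0,1)$, is decreasing, and equals $4\Lambda$ at $r=\frac34$. By~(\ref{Limits}), the matrix of the form of $2K-V$ in the basis $d_n,\rho_1$ converges to
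$$\begin{pmatrix}\frac83&8\Lambda\\ 8\Lambda&\;2\langle\rho_1,K\rho_1\rangle-1\end{pmatrix}\,.$$
The diagonal entries are positive, and the determinant exceeds $\frac83\cdot\frac52-64\cdot\frac{9}{100}>0$.
\end{proof}

\section{Counting the eigenvalues for point interactions}\label{SecCount}

Dilating the variable $p$ shows that
\begin{align}\label{Scaling}
\Theta_E\text{ is unitarily equivalent to }\Theta_1+\log E\,.
\end{align}
This scaling property is also used in~\cite{LW} to express the ground state energy. It shows that multiplying $E$ and all the $\lambda_i$ by a common factor only conjugates $\Theta_E$ by a dilation, so we assume from now on that $\lambda_*=1$.

When all $\lambda_i$ equal one, $\Theta_E=V_E-K_E\otimes\Sigma$, where the matrix $\Sigma$ has zeros on its diagonal and ones elsewhere. Its eigenvalues $\sigma$ are $2,-1,-1$ when $|I|=3$, and $1,-1$ when $|I|=2$. Thus $\Theta_E$ is a direct sum of operators $V_E-\sigma K_E$. The value $\sigma=2$ corresponds to the charges $(f,f,f)$, which $G_E$ maps to permutation invariant functions. Each summand is reduced by the subspace of radial functions. We call $f$ \textit{nonradial} if it is orthogonal to this subspace.

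\subsection{Coercivity at the threshold}

To handle nonradial functions, we use the derivative of the exchange operator in $E$. Define
$$L_E(p,q)\,:=\,\frac1\pi\,\frac{1}{(E+|p|^2+|q|^2+p\cdot q)^2}\hspace{.7cm}\text{and}\hspace{.7cm}Z_E(p)\,:=\,\frac{\frac34|p|^2}{E+\frac34|p|^2}\,.$$
The next lemma is proved in Section~\ref{SubsecLemmaNonradial}.

\begin{lemma}\label{LemmaNonradial}
Fix $E>0$ and $\sigma\in\{-1,1,2\}$.
\begin{enumerate}[(i)]
\item The operators $K_E$ and $L_E$ are nonnegative on even functions and nonpositive on odd functions.
\item If $f\in L^2(\R^2)$ is nonradial, then $\sigma E\,\langle f,L_Ef\rangle\leq\frac23\langle f,Z_Ef\rangle$ and $\sigma\langle f,Kf\rangle\leq\frac23\langle f,Vf\rangle$.
\end{enumerate}
\end{lemma}

For a square-integrable function $f$ on $\R^2$ with values in a Hilbert space, define the \textit{threshold norm} by
\begin{align}\label{StarNorm}
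\|f\|_*^2\,:=\,\int_{\R^2}\min(|p|^2,1)\,\|f(p)\|^2\,dp\,+\,\bigg\|\int_{|p|\leq1}f(p)\,dp\,\bigg\|^2\,.
\end{align}
Note that $\|f\|_*\leq C\|f\|$. The proposition below says more than is needed for Theorem~\ref{ThmMain}, and we use its full strength in Section~\ref{SecWeak}.

\begin{proposition}\label{PropCoercive}
Put $n_{-1}:=0$, $n_1:=1$, and $n_2:=2$. There is a $c_0>0$ such that for each $\sigma\in\{-1,1,2\}$ the inequality
$$\langle f,(V-\sigma K)f\rangle\,\geq\,c_0\,\big(\langle f,Vf\rangle+\|f\|_*^2\big)$$
holds on a subspace of codimension at most $n_\sigma$ in the form domain of $V$ in $L^2(\R^2)$.
\end{proposition}

\begin{proof}
Both sides split into radial and nonradial parts, and the first term in~(\ref{StarNorm}) is at most $C\langle f,Vf\rangle$. For nonradial $f$, the second term in~(\ref{StarNorm}) vanishes, and the claim follows from (ii) of Lemma~\ref{LemmaNonradial}.

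Let $f$ be radial. The disc $|p|\leq1$ corresponds to $x\in[1,\frac74]$, and $1_{[1,7/4]}-\frac34\beta$ belongs to $L^2([1,\infty),dx/\log x)$. By Cauchy--Schwarz,
$$\|f\|_*^2\,\leq\,C\,\big(\langle f,Vf\rangle+|\langle\beta,f\rangle|^2\big)\,.$$
It therefore suffices to bound $\langle f,(V-\sigma K)f\rangle$ from below by a positive multiple of the right side.

For $\sigma=-1$, we apply Cauchy--Schwarz to the nonnegative form of $K$ and get $|\langle d_n,Kf\rangle|^2\leq\langle d_n,Kd_n\rangle\langle f,Kf\rangle$. Since $Kf$ is continuous, the limit $n\rightarrow\infty$ gives $|\langle\beta,f\rangle|^2\leq\frac43\langle f,Kf\rangle$, which is enough.

For $\sigma=1$, we impose the condition $\langle\beta,f\rangle=0$. For $\sigma=2$, we impose in addition that $\langle V\rho_1,f\rangle=0$. In both cases, Proposition~\ref{PropCompare} and Lemma~\ref{LemmaLaguerre} yield
$$\sigma\langle f,Kf\rangle\,=\,\sigma\langle f,K^{\circ}f\rangle\,\leq\,\theta\,\sigma\langle f,\Gamma f\rangle\,\leq\,\theta\,\langle f,Vf\rangle\,.$$
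This completes the proof because $\theta<1$.
\end{proof}

\subsection{A commutator identity for radial bosonic states}

The virial identity in (ii) of Proposition~\ref{PropForm} will exclude eigenvalues in every sector but the radial one with $\sigma=2$. For that sector we use translations in the variable $\log x$.

\begin{proposition}\label{PropEmbedded}
The operator $V-2K$ on $L^2([1,\infty))$ has no eigenvalue in $[0,\infty)$.
\end{proposition}

\begin{proof}
Suppose that $(V-2K)f=t_0f$ with $t_0\geq0$ and $f$ real. The map $f\mapsto F$ given by $F(t):=e^{t/2}f(e^t)$ is unitary onto $L^2([0,\infty))$. By the second expression in~(\ref{DefQ}), it carries $K$ to the operator with kernel
$$\mathcal{K}(t,t')\,=\,\frac{1}{\sqrt{\Omega^2-1}}\,,\hspace{.5cm}\text{where}\hspace{.2cm}\Omega\,:=\,\frac{x+y-\frac34}{\sqrt{xy}}\,=\,2\cosh\frac{t-t'}{2}-\frac34\,e^{-\frac{t+t'}{2}}$$
for $x=e^t$ and $y=e^{t'}$. Since $\Omega\geq\frac54\cosh\frac{t-t'}2$, the kernel $\mathcal{K}$ and each of its partial derivatives are $O(e^{-|t-t'|/2})$. Hence $U:=2\mathcal{K}F$ is smooth on $[0,\infty)$ and belongs to $H^1$. The eigenvalue equation reads $(t-t_0)F=U$. As $F$ is square-integrable, we must have $U(t_0)=0$, and so $F$ is also smooth and belongs to $H^1$.

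Put $\dot{\mathcal{K}}:=(\partial_t+\partial_{t'})\mathcal{K}$. Integration by parts gives $U'=2\dot{\mathcal{K}}F+2\mathcal{K}(\cdot,0)F(0)+2\mathcal{K}F'$, and therefore
$$\langle F,U'\rangle\,=\,2\langle F,\dot{\mathcal{K}}F\rangle\,+\,U(0)F(0)\,+\,\langle U,F'\rangle\,.$$
On the other hand, the eigenvalue equation implies that $FU'=F^2+UF'$ and $U(0)=-t_0F(0)$. Thus
\begin{align}\label{Commutator}
\|F\|^2\,+\,t_0\,F(0)^2\,=\,2\,\langle F,\dot{\mathcal{K}}F\rangle\,.
\end{align}
Since $(\partial_t+\partial_{t'})\Omega=\frac34(xy)^{-1/2}$, we have
$$\dot{\mathcal{K}}\,=\,-\frac34\,(xy)^{-\frac12}\,\frac{\Omega}{(\Omega^2-1)^{3/2}}\,=\,-\frac34\,(xy)^{-\frac12}\sum_{n=0}^\infty a_n\,\Omega^{-2n-2}$$
with coefficients $a_n>0$. For each $m\geq1$, the kernel
$$\Omega^{-m}\,=\,\frac{(xy)^{m/2}}{(m-1)!}\int_0^\infty r^{m-1}\,e^{-r(x-\frac38)}\,e^{-r(y-\frac38)}\,dr$$
is positive semidefinite. The right side of~(\ref{Commutator}) is consequently nonpositive, and $F=0$.
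\end{proof}

\subsection{Proofs of Theorems~\ref{ThmMain} \&~\ref{ThmUnequal}}\label{SubsecProofs}

\begin{proof}[Proof of Theorem~\ref{ThmMain}]
Parts (i) \& (ii): Proposition~\ref{PropCoercive} gives $n_-(\Theta_1)\leq2$. By Proposition~\ref{PropTrial} equality holds, and both negative eigenvalues belong to $V-2K$ acting on radial functions. Denote them by $-\log b_0\leq-\log b_1<0$.

A real eigenfunction $f$ for $-\log b_0$ minimizes the Rayleigh quotient. Since the kernel $K$ is strictly positive, comparison with $|f|$ shows that $f$ has one sign. The equation $f=2Kf/(V+\log b_0)$ then shows that $f$ vanishes nowhere. Two such functions cannot be orthogonal, so $b_0>b_1$.

By~(\ref{Scaling}) and (i) of Proposition~\ref{PropForm}, the numbers $-b_0$ and $-b_1$ are eigenvalues of $H$. They have eigenfunctions $G_{b_j}(f,f,f)$ with $f$ radial, which have the stated invariance. Since $n_-(H+1)=2$, these eigenvalues are simple and there is no other spectrum below $-1$. The rest of the spectrum is given by (iii) of Proposition~\ref{PropForm}.\vspace{.2cm}

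\noindent Part (iii): Suppose that $H\psi=z\psi$ with $z\geq0$. By (ii) of Proposition~\ref{PropForm}, the charge of $\psi$ is zero. Testing the eigenvalue equation against $D(H_0^{1/2})$ gives $H_0\psi=z\psi$, so $\psi=0$.

It remains to show that $\ker\Theta_E=\{0\}$ for $E\in(0,1]$. The kernel is the direct sum of its components, so we can assume that $(V_E-\sigma K_E)f=0$ with $\sigma\in\{-1,2\}$ and with $f$ either radial or nonradial. By~(\ref{Kinetic}),
$$G_E^*G_E\,=\,\big(E+\tfrac34|p|^2\big)^{-1}+\,L_E\otimes\Sigma\,.$$
Hence (ii) of Proposition~\ref{PropForm}, applied to the eigenfunction of $H$ that corresponds to $f$, takes the form
$$\langle f,Z_Ef\rangle\,=\,\sigma E\,\langle f,L_Ef\rangle\,.$$
If $f$ is nonradial, then $f=0$ by (ii) of Lemma~\ref{LemmaNonradial}. If $f$ is radial and $\sigma=-1$, then $f=0$ by (i) of the same lemma. If $f$ is radial and $\sigma=2$, then a dilation $\tilde f$ of $f$ satisfies $(V-2K)\tilde f=-(\log E)\tilde f$, and Proposition~\ref{PropEmbedded} gives $f=0$.
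\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmUnequal}]
We must compute $n_-(\Theta_1)$. Replacing each $\lambda_i\leq1$ by one can only decrease $\Theta_1$. Thus, $n_-(\Theta_1)\leq|I|-1$ by Proposition~\ref{PropCoercive} when $|I|\geq2$, and $\Theta_1=V\geq0$ when $|I|=1$.

When $|I|\geq2$, choose distinct $i,j\in I$ with $\lambda_i=1$. Take the charge with $f_i=d_n$, $f_j=a\rho_1$, and any remaining component zero. By~(\ref{Limits}), $\langle f,\Theta_1f\rangle$ converges to $a^2(1-\log\lambda_j)-8a\Lambda$, which is negative for small $a>0$. Hence $n_-(\Theta_1)\geq1$.
\end{proof}

The following consequence is the form in which we use these results in the next section.

\begin{corollary}\label{CorCoercive}
Let $\lambda_1=\lambda_2=\lambda_3=1$. Fix $E\in[1,\infty)\backslash\{b_0,b_1\}$, and let $n(E)$ be the number of $j\in\{0,1\}$ with $b_j>E$.
\begin{enumerate}[(i)]
\item The form of $\Theta_E$ is negative definite on an $n(E)$-dimensional space of compactly supported charges $(f,f,f)$.
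\item There exist a $c_E>0$ and a subspace $\mathcal{S}_E$ of codimension at most $n(E)$ in the space of charges such that
$$\langle f,\Theta_Ef\rangle\,\geq\,c_E\,\big(\langle f,V_Ef\rangle+\|f\|_*^2\big)\,,\hspace{.7cm}f\in\mathcal{S}_E\,.$$
\end{enumerate}
\end{corollary}

\begin{proof}
By~(\ref{Scaling}), the spectrum of $\Theta_E$ below $\log E$ consists of the two simple eigenvalues $\log(E/b_j)$. Truncating the eigenfunctions of the negative ones gives (i). For $E=1$, part (ii) is Proposition~\ref{PropCoercive}. For $E>1$, the operator $\Theta_E$ is bounded from below by a positive constant on the orthogonal complement of its negative eigenspaces. Also, $\Theta_E\geq V_E-2\|K_E\|$. A convex combination of these two bounds gives (ii), since $\|f\|_*\leq C\|f\|$.
\end{proof}

\section{Weak pair potentials}\label{SecWeak}

After rescaling $g$, we can assume that $\int v\,dx=1$. Our plan is to write the number of eigenvalues of $H_g$ as $n_-$ of an operator on $L^2(\R^2)^3$, and to compare this operator with $\Theta_E$ in the threshold norm. Constants in this section may depend on $v$ and $E$, but not on $g$.

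\subsection{A decomposition of the pair potential}

Put $\mathfrak{h}:=L^2(\R^2)$ and $w:=|v|^{1/2}\in\mathfrak{h}$. Let $J$ be multiplication by the sign of $v$, and define
$$\eta\,:=\,Jw\,,\hspace{.7cm}J_0\,:=\,J-|\eta\rangle\langle\eta|\,,\hspace{.7cm}D(\mu)\,:=\,w\,(-\Delta+\mu)^{-1}\,w\hspace{.3cm}\text{for }\mu>0\,.$$
As operators on $\mathfrak{h}$, we have $v=|v\rangle\langle v|+wJ_0w$. Since $\langle\eta,w\rangle=1$, the operator $J_0$ annihilates the vector $w$. Hence $J_0=PJ_0P$, where $P$ is the orthogonal projection onto the complement of $w$. As in~\cite{Simon}, the divergence of $D(\mu)$ for small $\mu$ is carried by the single vector $w$, so it does not affect $J_0$. Define
\begin{align}\label{DefTau}
\tau_g(\mu)\,:=\,\sum_{n=0}^\infty g^n\,\big\langle\eta,\,D(\mu)\big(J_0D(\mu)\big)^n\eta\big\rangle\,.
\end{align}
The two lemmas below are proved in Sections~\ref{SubsecLemmaPair} \&~\ref{SubsecLemmaRegular}.

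\begin{lemma}\label{LemmaPair}
\leavevmode
\begin{enumerate}[(i)]
\item We have $\|PD(\mu)\|+\|\mu\,\partial_\mu D(\mu)\|\leq C$ for all $\mu>0$.
\item For small $g$, the series~(\ref{DefTau}) defines a strictly decreasing $C^1$ function on $(0,\infty)$. Moreover, $-4\pi\mu\,\tau_g'(\mu)\rightarrow1$ as $(g,\mu)\rightarrow(0,0)$.
\item For small $g$, the operator $-\Delta-gv$ has exactly one negative eigenvalue $-e_g$. It satisfies $\tau_g(e_g)=1/g$ and $e_g\leq g\|v\|_2^2$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{LemmaRegular}
Let $Y(p,q)$ be a measurable kernel on $\R^2\times\R^2$ with values in the bounded operators on a separable Hilbert space. Suppose that $\|Y(p,q)\|\leq c\,(1+|p|^2+|q|^2)^{-1}$ for all $p,q$, and that
$$\|Y(p,q)-Y(0,q)\|\,+\,\|Y(q,p)-Y(q,0)\|\,\leq\,\frac{c\,|p|^\delta}{1+|q|^2}\hspace{.7cm}\text{when }|p|\leq1\,.$$
Then $|\langle f,Y\tilde f\rangle|\leq C_\delta\,c\,\|f\|_*\|\tilde f\|_*$ for all square-integrable $f,\tilde f$, where $C_\delta$ depends only on $\delta$.
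\end{lemma}

\subsection{A principal operator for $\boldsymbol{H_g}$}

Fix $E\geq1$. Put $\varepsilon:=\sqrt{e_g}$ and $\hat v(k):=\int v(x)e^{ik\cdot x}dx$, which is real and even. Define
\begin{align*}
W_g(p)\,:=\,&\,4\pi\,\Big(\tau_g(e_g)-\tau_g\big(e_g(E+\tfrac34|p|^2)\big)\Big)\,,\\
K^g(p,q)\,:=\,&\,\hat v\big(\varepsilon(q+\tfrac p2)\big)\;\hat v\big(\varepsilon(p+\tfrac q2)\big)\;K_E(p,q)\,.
\end{align*}

\begin{proposition}\label{PropReduction}
For small $g$, there is a bounded self-adjoint operator $\Theta^g=W_g-K^g\otimes\Sigma+\mathcal{E}_g$ on $L^2(\R^2)^3$ with the following properties.
\begin{enumerate}[(i)]
\item We have $n_-(H_g+Ee_g)=n_-(\Theta^g)$. If $\Theta^g$ is negative definite on an $m$-dimensional space of triples $(f,f,f)$, then $H_g+Ee_g$ is negative definite on an $m$-dimensional space of permutation invariant functions.
\item We have $|\langle f,K^g\tilde f\rangle|\leq C\|f\|_*\|\tilde f\|_*$ and $|\langle f,\mathcal{E}_g\tilde f\rangle|\leq Cg\,\|f\|_*\|\tilde f\|_*$.
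\end{enumerate}
\end{proposition}

\begin{proof}
Part (i): A dilation carries $e_g^{-1}H_g$ to the operator with the same kinetic energy $H_0$ and with $v$ replaced by $\varepsilon^{-2}v(\cdot/\varepsilon)$. Using the Jacobi momenta $(p,k)$ of pair $i$, define the bounded operator $A_i:L^2(\Pi)\rightarrow L^2(\R^2;\mathfrak{h})$ by
$$(A_i\psi)(p)\,:=\,\frac1{2\pi}\int_{\R^2}w_{\varepsilon k}\;\psi(p,k)\,dk\,,\hspace{.5cm}\text{where}\hspace{.2cm}w_k(x)\,:=\,w(x)\,e^{ik\cdot x}\,.$$
The integral is understood as a partial Fourier transform. Then $A_i^*JA_i$ is the dilated potential of pair $i$. Let $A:=(A_1,A_2,A_3)$. We regard $\eta$ as the map $f\mapsto f\eta$ from $L^2(\R^2)^3$ to $L^2(\R^2;\mathfrak{h})^3$ and put $B:=\eta^*A$. The dilated operator is
$$H_0-g\,A^*JA\,=\,H_0'-g\,B^*B\,,\hspace{.5cm}\text{where}\hspace{.2cm}H_0'\,:=\,H_0-g\,A^*J_0A\,.$$

Write $A(H_0+E)^{-1}A^*=\mathbf{D}+\mathbf{X}$, with $\mathbf{D}$ diagonal and $\mathbf{X}$ off-diagonal in the pair index. By~(\ref{Kinetic}), each entry of $\mathbf{D}$ is multiplication by $D(e_g(E+\frac34|p|^2))$. Each off-diagonal entry of $\mathbf{X}$ has the kernel
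\begin{align}\label{KernelX}
\frac{1}{4\pi}\,K_E(p,q)\;\big|w_{\pm\varepsilon(q+p/2)}\big\rangle\big\langle w_{\mp\varepsilon(p+q/2)}\big|\,,
\end{align}
with signs that depend on the cyclic order of the two pairs.

By (i) of Lemma~\ref{LemmaPair}, we have $\|PA_i(H_0+E)^{-1/2}\|^2\leq\sup_\mu\|PD(\mu)P\|\leq C$. Since $J_0=PJ_0P$, it follows for small $g$ that $H_0'+E\geq\frac12(H_0+E)$ and that the Neumann series for $(H_0'+E)^{-1}$ converges. This gives
\begin{align}\label{Neumann}
\mathbf{T}\,:=\,B\,(H_0'+E)^{-1}B^*\,=\,\sum_{n=0}^\infty g^n\,\eta^*\,(\mathbf{D}+\mathbf{X})\big(J_0(\mathbf{D}+\mathbf{X})\big)^n\,\eta\,.
\end{align}
Define $\Theta^g:=4\pi(g^{-1}-\mathbf{T})$. For $S:=B(H_0'+E)^{-1/2}$, the Birman--Schwinger principle reads
$$n_-(H_0'+E-gB^*B)\,=\,n_-(1-gS^*S)\,=\,n_-(1-gSS^*)\,=\,n_-(\Theta^g)\,.$$

For the second claim, suppose that $\langle f,\mathbf{T}f\rangle>g^{-1}\|f\|^2$, and put $\psi:=(H_0'+E)^{-1}B^*f$. By Cauchy--Schwarz,
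$$\langle\psi,(H_0'+E-gB^*B)\psi\rangle\,=\,\langle f,\mathbf{T}f\rangle-g\|\mathbf{T}f\|^2\,<\,0\,.$$
The function $B^*f$ is the sum over the three pairs of $\frac1{2\pi}\hat v(\varepsilon k)f_i(p)$. Since $\hat v$ is even, $B^*f$ is permutation invariant when $f_1=f_2=f_3$. For the same reason $B^*B$ commutes with permutations, and hence so does $H_0'$. Thus $\psi$ is permutation invariant for such $f$.\vspace{.2cm}

\noindent Part (ii): Expand the products in~(\ref{Neumann}). The terms with no factor $\mathbf{X}$ sum to multiplication by $\tau_g(e_g(E+\frac34|p|^2))$. Together with $g^{-1}=\tau_g(e_g)$, they contribute $W_g$ to $\Theta^g$. Since $\langle\eta,w_k\rangle=\hat v(k)$, the term $\eta^*\mathbf{X}\eta$ contributes $-K^g\otimes\Sigma$. We let $\mathcal{E}_g$ be the contribution of the remaining terms, each of which has $n\geq1$ and at least one factor $\mathbf{X}$.

By~(\ref{Assumption}), we have $\|w_k-w_{k'}\|\leq C|k-k'|^\delta$. Hence the kernel~(\ref{KernelX}) satisfies the hypotheses of Lemma~\ref{LemmaRegular} uniformly in $\varepsilon\leq1$, and
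\begin{align}\label{XBound}
|\langle F,\mathbf{X}\tilde F\rangle|\,\leq\,C\,\|F\|_*\,\|\tilde F\|_*\,.
\end{align}
This gives the bound for $K^g$. Since $\|\cdot\|_*\leq C\|\cdot\|$, it also gives $\|\mathbf{X}F\|_*\leq C\|F\|_*$.

In a term with $n\geq1$, every factor $\mathbf{D}$ is adjacent to a factor $J_0$, so it can be replaced by $P\mathbf{D}$ or $\mathbf{D}P$. By (i) of Lemma~\ref{LemmaPair}, these are multiplications by operator-valued functions of $p$ that are bounded by $C$ and differ from their values at $p=0$ by at most $C|p|^2$. It is immediate from~(\ref{StarNorm}) that such multiplications are bounded in the norm $\|\cdot\|_*$, and so are $J_0$ and $\eta$. Now single out one factor $\mathbf{X}$ in the term, move the factors on its left to the other side of the inner product, and apply~(\ref{XBound}). The form of the term is then bounded by $g^nC^{n+1}\|f\|_*\|\tilde f\|_*$. There are at most $2^{n+1}$ terms of order $n$, and summing over $n\geq1$ gives the bound for $\mathcal{E}_g$.
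\end{proof}

\subsection{Proof of Theorem~\ref{ThmWeak}}\label{SubsecProofWeak}

\begin{proof}
Fix $E\in[1,\infty)\backslash\{b_0,b_1\}$, and let $\Theta_E$, $n(E)$, $c_E$, $\mathcal{S}_E$ be as in Corollary~\ref{CorCoercive}. We will show that
\begin{align}\label{Goal}
n_-(H_g+Ee_g)\,=\,n(E)\hspace{.5cm}\text{for all sufficiently small }g\,.
\end{align}

Fix $M\geq1$. Integrating the limit in (ii) of Lemma~\ref{LemmaPair} and using that $e_g\rightarrow0$, we find that $W_g=(1+o(1))V_E$ uniformly on the disc $|p|\leq M$ as $g\searrow0$. Since $\hat v(0)=1$ and $\hat v$ is H\"older continuous with exponent $\delta$, the restriction of $K^g-K_E$ to $|p|,|q|\leq M$ satisfies the hypotheses of Lemma~\ref{LemmaRegular} with $c=O(\varepsilon^\delta)$. Combining these facts with (ii) of Proposition~\ref{PropReduction}, we get
\begin{align}\label{LowMomentum}
\big|\langle f,\Theta^gf\rangle-\langle f,\Theta_Ef\rangle\big|\,\leq\,o(1)\,\big(\langle f,V_Ef\rangle+\|f\|_*^2\big)
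\end{align}
uniformly over $f$ supported in $|p|\leq M$. By (i) of Corollary~\ref{CorCoercive} and (i) of Proposition~\ref{PropReduction}, the operator $H_g+Ee_g$ is therefore negative definite on an $n(E)$-dimensional space of permutation invariant functions when $g$ is small.

For the reverse inequality, write $f\in L^2(\R^2)^3$ as $f^<+f^>$, where $f^<:=1_{|p|\leq M}f$. Assume that $f^<\in\mathcal{S}_E$, which defines a subspace of codimension at most $n(E)$. For small $g$, we have $\langle f^<,\Theta^gf^<\rangle\geq\frac12c_E\|f^<\|_*^2$ by~(\ref{LowMomentum}). The function $W_g$ is increasing in $|p|$, so for small $g$ it is at least $\frac12\log(1+\frac34M^2)$ on $|p|\geq M$. Since $\|f^>\|_*=\|f^>\|$, part (ii) of Proposition~\ref{PropReduction} gives
$$\langle f,\Theta^gf\rangle\,\geq\,\frac{c_E}2\,\|f^<\|_*^2\,-\,2C\,\|f^<\|_*\,\|f^>\|\,+\,\Big(\frac12\log\big(1+\tfrac34M^2\big)-C\Big)\,\|f^>\|^2\,,$$
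where $C$ does not depend on $M$. We choose $M$ so large that this quadratic expression is nonnegative, and then take $g$ small. It follows that $n_-(\Theta^g)\leq n(E)$, which proves~(\ref{Goal}).

The case $E=1$ shows that $H_g$ has exactly two eigenvalues below $-e_g$, counted with multiplicity, and that both belong to the permutation invariant subspace. Applying~(\ref{Goal}) with $E$ slightly above and slightly below $b_0$ and $b_1$ gives the limits. Since $b_0\neq b_1$, the eigenvalues are simple for small $g$.
\end{proof}

\section{Proofs of the lemmas}\label{SecLemmas}

\subsection{Proof of Lemma~\ref{LemmaKernel}}\label{SubsecLemmaKernel}

\begin{proof}
Write $Q(x,y)=y^2+by+c^2$, where $b:=x-\frac32$ and $c:=x-\frac34$. Note that $c^2-\frac14b^2=\frac34x(x-1)$.\vspace{.2cm}

\noindent Part (i): We have $\partial_y(yQ^{-1/2})=(\frac12by+c^2)Q^{-3/2}$ and $\partial_y^2(y\beta(y))=\frac12(y-\frac14)^{-3}$. Differentiating the first of these once more gives
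$$\partial_y^2\big(yK^{\circ}(x,y)\big)\,=\,\frac{\frac32-x}{Q^{3/2}}\,-\,\frac94\,\frac{x(x-1)\,y}{Q^{5/2}}\,-\,\frac38\,\frac{1}{(x-\frac14)(y-\frac14)^3}\,.$$
When $x\geq\frac32$, all three terms are nonpositive. When $1\leq x\leq\frac32$, we have $Q(x,y)\geq Q(1,y)=(y-\frac14)^2$. We also have $(\frac32-x)(x-\frac14)\leq\frac38$, because the left side is decreasing for $x\geq1$ and equals $\frac38$ at $x=1$. The sum of the first and third terms is therefore nonpositive.\vspace{.2cm}

\noindent Part (ii): For $x>1$, the substitution $t=1/y$ yields
$$(K\rho_1)(x)\,=\,\int_0^1\frac{dt}{\sqrt{c^2t^2+bt+1}}\,=\,\frac1c\,\log\Big(2c^2t+b+2c\sqrt{c^2t^2+bt+1}\,\Big)\,\Big|_{t=0}^{t=1}\,=\,\frac1c\,\log\frac{4x(x-1)}{3(x-1)}\,,$$
where we used that $\sqrt{c^2+b+1}=x-\frac14$. The case $x=1$ follows by continuity.\vspace{.2cm}

\noindent Part (iii): From~(\ref{Green}) we find that
$$\Gamma\rho_1\,=\,\frac{\log x}{x}\hspace{.7cm}\text{and}\hspace{.7cm}\Gamma\rho_2\,=\,4\,\frac{\sqrt x-1}{x}\,,\hspace{.7cm}\text{so that}\hspace{.2cm}\Gamma\rho_1\,\leq\,\frac12\,\Gamma\rho_2\,.$$
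By (ii), we have $\langle\beta,\rho_1\rangle=(K\rho_1)(1)=4\Lambda$, and hence
$$\Gamma\rho_1-K^{\circ}\rho_1\,=\,\frac{\log x}{x}-\frac{\Lambda+\log x}{x-\frac34}+\frac{3\Lambda}{x-\frac14}\,=\,\frac{1}{x-\frac34}\,\bigg(2\Lambda\,\frac{x-1}{x-\frac14}\,-\,\frac34\,\frac{\log x}{x}\bigg)\,.$$
For $x\geq1$,
$$\frac{\log x}{x}\,\leq\,\frac{(x-1)(x+1)}{2x^2}\,\leq\,\frac34\,\frac{x-1}{x-\frac14}\,,$$
where the second inequality holds because $6x^2-(x+1)(4x-1)=(2x-1)(x-1)\geq0$. By~(\ref{LambdaBounds}), we have $2\Lambda-\frac9{16}\geq\frac1{112}$. Therefore
\begin{align}\label{FirstTest}
K^{\circ}\rho_1\,\leq\,\Gamma\rho_1\,-\,\frac{1}{112}\,\frac{x-1}{x^2}\,.
\end{align}

The relative gain in~(\ref{FirstTest}) vanishes as $x\rightarrow\infty$, and we use $\rho_2$ to correct this. By~(\ref{QLower}),
$$K^{\circ}\rho_2\,\leq\,K\rho_2\,\leq\,\frac2{\sqrt3}\int_1^\infty\frac{(y-1)^{-1/2}}{(y-1)+x-\frac14}\,dy\,=\,\frac{2\pi}{\sqrt3}\,\big(x-\tfrac14\big)^{-\frac12}\,.$$
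Since $2\pi/\sqrt3<3.7$, we have $K^{\circ}\rho_2\leq\frac{19}{20}\Gamma\rho_2$ for all large $x$. On bounded intervals $K^{\circ}\rho_2=O(x-1)$, because $K^{\circ}(1,y)=0$ and $|\partial_xK^{\circ}(x,y)|\leq C/y$. Thus there is a $C_0>0$ such that for all $x\geq1$
\begin{align}\label{SecondTest}
K^{\circ}\rho_2\,\leq\,\frac{19}{20}\,\Gamma\rho_2\,+\,C_0\,\frac{x-1}{x^2}\,.
\end{align}
Take $a:=(112\,C_0)^{-1}$. Then~(\ref{FirstTest}) and~(\ref{SecondTest}) give $K^{\circ}\rho\leq\Gamma\rho-\frac a{20}\Gamma\rho_2$. Since $\Gamma\rho\leq(\frac12+a)\Gamma\rho_2$, the claim holds with $\theta:=1-\frac{a}{10+20a}$.
\end{proof}

\subsection{Proof of Lemma~\ref{LemmaLaguerre}}\label{SubsecLemmaLaguerre}

\begin{proof}
For $n\geq0$, let $\ell_n$ be the Laguerre polynomial of degree $n$ that is normalized in $L^2([0,\infty),te^{-t}dt)$, with $\ell_0=1$. It satisfies $t\ell_n''+(2-t)\ell_n'+n\ell_n=0$. The functions $\phi_n(x):=x^{-1}\ell_n(\log x)$ satisfy $\langle\phi_m,V\phi_n\rangle=\delta_{mn}$, and $\phi_0=\rho_1$.

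If $u(x)=x^{-1}U(\log x)$, then $-(x^2u')'=x^{-1}(U'-U'')(\log x)$. For $U(t)=t\ell_n(t)$, the differential equation gives $U'-U''=(n+1)\ell_n$. By~(\ref{Green}), this means that $\Gamma\phi_n=\frac1{n+1}V\phi_n$. Consequently,
$$\langle f,Vf\rangle\,=\,\sum_{n=0}^\infty|\langle V\phi_n,f\rangle|^2\hspace{.7cm}\text{and}\hspace{.7cm}\langle f,\Gamma f\rangle\,=\,\sum_{n=0}^\infty\frac{|\langle V\phi_n,f\rangle|^2}{n+1}$$
whenever $f$ is a finite linear combination of the $\phi_n$. Both inequalities follow for such $f$. They extend to the form domain of $V$ because $\Gamma$ is bounded and the polynomials are dense in $L^2([0,\infty),(1+t)e^{-t}dt)$.
\end{proof}

\subsection{Proof of Lemma~\ref{LemmaNonradial}}\label{SubsecLemmaNonradial}

\begin{proof}
Part (i): Both kernels are integrals over $r>0$, with positive weights, of $e^{-r|p|^2}e^{-rp\cdot q}e^{-r|q|^2}$. The middle factor acts as $\cosh(rp\cdot q)$ on even functions and as $-\sinh(rp\cdot q)$ on odd functions. The claim follows because each power $(p\cdot q)^n$ is a positive semidefinite kernel.\vspace{.2cm}

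\noindent Part (ii): By dilation, it suffices to prove the first inequality for $E=1$. Put $u:=|p|^2$, $u':=|q|^2$, and
$$S\,:=\,1+u+u'\,,\hspace{.7cm}R\,:=\,\sqrt{S^2-uu'}\,,\hspace{.7cm}\zeta\,:=\,\frac{\sqrt{uu'}}{S+R}\,.$$
Since $\sqrt{uu'}\leq S/2$, we have $\zeta\leq(2+\sqrt3)^{-1}<\frac13$. The Fourier coefficient of order $m$ of $(S+\sqrt{uu'}\cos\phi)^{-1}$ is $(-\zeta)^{|m|}/R$. Differentiating this in $S$, we find that $L_1$ acts on the functions of angular momentum $m$, identified with $L^2([0,\infty),du)$, through the kernel
$$L^{(m)}(u,u')\,=\,(-\zeta)^{|m|}\,\frac{S+|m|R}{R^3}\,.$$
In particular, $|L^{(\pm1)}|=\sqrt{uu'}\,R^{-3}$. For $|m|\geq2$, we use $R\leq S$ to get the pointwise bound
$$2\,|L^{(m)}|\,\leq\,(|m|+1)\,\zeta^{|m|-1}\,|L^{(1)}|\,\leq\,|L^{(1)}|\,.$$
We have $R^2=u'^2+(2+u)u'+(1+u)^2$. The formula $\int_0^\infty(z^2+bz+c^2)^{-3/2}dz=\frac{2}{c(b+2c)}$ for $b,c>0$ therefore gives
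$$\int_0^\infty|L^{(1)}(u,u')|\,\frac{\sqrt u}{\sqrt{u'}}\,du'\,=\,\frac{2u}{(1+u)(4+3u)}\,\leq\,\frac23\,\frac{3u}{4+3u}\,=\,\frac23\,Z_1\,.$$
By the Schur test with weight $u^{-1/2}$, the form of any symmetric kernel dominated in absolute value by $|L^{(1)}|$ is at most $\frac23\langle f,Z_1f\rangle$. This covers $\sigma L^{(m)}$ for all $m\neq0$, except when $\sigma=2$ and $|m|=1$. In that case the operator is nonpositive by (i).

The second inequality follows by integrating the first, since $K=\int_1^\infty L_E\,dE$ and $V=\int_1^\infty E^{-1}Z_E\,dE$.
\end{proof}

\subsection{Proof of Lemma~\ref{LemmaPair}}\label{SubsecLemmaPair}

\begin{proof}
Part (i): Let $\mathsf{K}_0$ and $\mathsf{K}_1$ denote the modified Bessel functions of the second kind. The kernel of $D(\mu)$ is $\frac1{2\pi}w(x)\mathsf{K}_0(z)w(y)$, where $z:=\sqrt\mu\,|x-y|$. Since $\mathsf{K}_0(z)-\log^+\frac1z$ is bounded, we have
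$$\Big|\mathsf{K}_0(z)-\log^+\frac1{\sqrt\mu}\Big|\,\leq\,C+\big|\log|x-y|\big|\,.$$
The square of the right side is integrable against $|v(x)||v(y)|\,dx\,dy$ by our assumptions on $v$. Thus $D(\mu)$ differs from a multiple of $|w\rangle\langle w|$ by an operator whose Hilbert--Schmidt norm is bounded uniformly in $\mu$. This bounds $PD(\mu)$.

The kernel of $-4\pi\mu\,\partial_\mu D(\mu)$ is $w(x)\,z\mathsf{K}_1(z)\,w(y)$. The function $z\mathsf{K}_1(z)$ is bounded and tends to one as $z\searrow0$. Hence this operator is uniformly bounded, and it converges in norm to $|w\rangle\langle w|$ as $\mu\searrow0$.\vspace{.2cm}

\noindent Part (ii): In a term of~(\ref{DefTau}) with $n\geq1$, each factor $D(\mu)$ is adjacent to a factor $J_0=PJ_0P$. By (i), the sum of these terms and its derivative with respect to $\log\mu$ are $O(g)$ uniformly in $\mu$. The stated limit then follows from the term $n=0$, because $\langle\eta,w\rangle=1$.

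The bound on $PD(\mu)P$ also shows that for small $g$ the operator $h_0:=-\Delta-g\,wJ_0w$ satisfies $h_0+\mu\geq\frac12(-\Delta+\mu)$ for all $\mu>0$. In particular, $h_0\geq0$. The series~(\ref{DefTau}) is the Neumann series of $\langle v,(h_0+\mu)^{-1}v\rangle$, so $\tau_g$ is strictly decreasing and $\tau_g(\mu)\leq\|v\|_2^2/\mu$.\vspace{.2cm}

\noindent Part (iii): The operator $-\Delta-gv=h_0-g|v\rangle\langle v|$ is a rank-one perturbation of $h_0\geq0$. It therefore has at most one negative eigenvalue, and $-\mu<0$ is an eigenvalue exactly when $g\tau_g(\mu)=1$. For small $g$, part (ii) shows that $\tau_g(\mu)\rightarrow\infty$ as $\mu\searrow0$. The equation thus has a solution $e_g$, and the upper bound for $\tau_g$ gives $e_g\leq g\|v\|_2^2$.
\end{proof}

\subsection{Proof of Lemma~\ref{LemmaRegular}}\label{SubsecLemmaRegular}

\begin{proof}
Let $\chi$ be the indicator of the unit disc, and put $m(p):=\min(|p|,1)$. Define $Y_1(q):=Y(0,q)-\chi(q)Y(0,0)$ and $Y_2(p):=Y(p,0)-\chi(p)Y(0,0)$, and define $Y_3$ through
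$$Y(p,q)\,=\,\chi(p)\chi(q)\,Y(0,0)\,+\,\chi(p)\,Y_1(q)\,+\,Y_2(p)\,\chi(q)\,+\,Y_3(p,q)\,.$$
For $j=1,2$, we have $\|Y_j(p)\|\leq Cc\,m(p)^\delta(1+|p|^2)^{-1}$, so $\|Y_j\|/m$ has $L^2(\R^2)$-norm at most $C_\delta c$. By Cauchy--Schwarz, the first three terms obey the required bound.

When $|p|,|q|\leq1$, the kernel $Y_3$ equals $Y(p,q)-Y(0,q)-Y(p,0)+Y(0,0)$, which has norm at most $2c\min(|p|,|q|)^\delta$. When $|p|\leq1<|q|$, it equals $Y(p,q)-Y(0,q)$, and similarly with the variables exchanged. When $|p|,|q|>1$, it equals $Y(p,q)$. In all cases,
$$\frac{\|Y_3(p,q)\|}{m(p)\,m(q)}\,\leq\,Cc\;\frac{m(p)^{\frac\delta2-1}\,m(q)^{\frac\delta2-1}}{1+|p|^2+|q|^2}\,.$$
The kernel on the right is square-integrable on the region $\min(|p|,|q|)\leq1$. Elsewhere it is dominated by a multiple of $(|p|^2+|q|^2)^{-1}$, to which Hilbert's inequality applies. Hence $|\langle f,Y_3\tilde f\rangle|\leq C_\delta c\,\|mf\|\,\|m\tilde f\|$.
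\end{proof}

\begin{appendix}

\section{The quadratic form for point interactions}\label{AppendixForm}

Part (i) of Proposition~\ref{PropForm} is a Birman--Schwinger principle of the type developed for contact interactions in~\cite{GL}. For (ii), we use Weidmann's proof of the virial theorem~\cite{Weidmann}.

\begin{proof}[Proof of Proposition~\ref{PropForm}]
Integrating over $k$ in~(\ref{Kinetic}) shows that $G_E$ is bounded. Using the first expression in~(\ref{Kinetic}) for the diagonal entries and the second for the others, we find that for $E,E'>0$
\begin{align}\label{ThetaDiff}
\Theta_{E'}-\Theta_E\,=\,(E'-E)\,G_{E'}^*G_E\,.
\end{align}
By monotone convergence and the uniform boundedness of $K_{E'}$, it follows that
$$\int_\Pi(H_0+E)\,|G_Ef|^2\,=\,\lim_{E'\rightarrow\infty}\langle f,(\Theta_{E'}-\Theta_E)f\rangle\,=\,\infty$$
unless $f=0$. This proves the uniqueness of the decomposition $\psi=\varphi+G_Ef$.

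The difference $G_Ef-G_{E'}f=(E'-E)(H_0+E')^{-1}G_Ef$ belongs to $D(H_0)$. Hence the domain and the charge do not depend on $E$. For $\varphi':=\varphi+G_Ef-G_{E'}f$, expanding the square gives
$$\big\|(H_0+E')^{1/2}\varphi'\big\|^2\,=\,\big\|(H_0+E)^{1/2}\varphi\big\|^2\,+\,(E'-E)\,\big(\|\psi\|^2-\langle G_{E'}f,G_Ef\rangle\big)\,.$$
Together with~(\ref{ThetaDiff}), this shows that $\mathbf{q}$ does not depend on $E$. For large $E$ we have $\Theta_E\geq1$. The form $\mathbf{q}+E$ is then the direct sum of two closed positive forms in $\varphi$ and $f$, and it dominates a positive multiple of $\|\psi\|^2+\|f\|^2$. Thus $\mathbf{q}$ is closed and bounded from below, and the charge is continuous in the form norm.\vspace{.2cm}

\noindent Part (i): For every $E>0$,
\begin{align}\label{DirectSum}
(\mathbf{q}+E)(\tilde\psi,\psi)\,=\,\big\langle(H_0+E)^{1/2}\tilde\varphi,\,(H_0+E)^{1/2}\varphi\big\rangle\,+\,\langle\tilde f,\Theta_Ef\rangle\,.
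\end{align}
If $\mathbf{q}+E$ is negative definite on a subspace, then $\psi\mapsto f$ maps it injectively to a subspace on which $\Theta_E$ is negative definite. The map $G_E$ gives the converse. Also,~(\ref{DirectSum}) vanishes for all $\tilde\psi$ exactly when $\varphi=0$ and $\Theta_Ef=0$.\vspace{.2cm}

\noindent Part (ii): For $a>0$, let $U_a\psi:=a^{-2}\psi(\cdot/a)$, which is unitary on $L^2(\Pi)$. Then $U_aG_Ef=G_{a^2E}(f(\cdot/a))$, and~(\ref{DefForm}) gives
$$\mathbf{q}(U_a\psi,U_a\tilde\psi)\,=\,a^2\,\big(\mathbf{q}(\psi,\tilde\psi)+\log(a^2)\,\langle f,\tilde f\rangle\big)\,.$$
Suppose that $H\psi=z\psi$, and take $\tilde\psi=U_a^{-1}\psi$. We obtain $(1-a^2)\,z\,\langle U_a\psi,\psi\rangle=a^2\log(a^2)\,\langle f,f(a\,\cdot)\rangle$. Dividing by $1-a^2$ and letting $a\rightarrow1$ gives the claim.\vspace{.2cm}

\noindent Part (iii): Let $\varphi$ be the Fourier transform of a smooth function with compact support away from the collision planes $x_i=x_j$. Then $\int\varphi\,dk=0$ in the Jacobi momenta of every pair, so $(H_0+E)\varphi$ is orthogonal to the range of $G_E$. By~(\ref{DirectSum}), we have $H\varphi=H_0\varphi$. Such functions supply Weyl sequences for every point of $[0,\infty)$.

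Now let $0<E<\lambda_*$, and choose $i$ with $\lambda_i=\lambda_*$. Take normalized charges $f^{(n)}$ that have only an $i$th component, supported on annuli that shrink to the circle $E+\frac34|p|^2=\lambda_*$. Since $K_E$ is bounded from $L^1$ to $L^2$, we have $\|\Theta_Ef^{(n)}\|\rightarrow0$, whereas $\psi_n:=G_Ef^{(n)}$ satisfies $\|\psi_n\|^2\rightarrow1/\lambda_*$. If $-E$ were in the resolvent set of $H$, then the charges $\tilde f^{(n)}$ of $(H+E)^{-1}\psi_n$ would be bounded. By~(\ref{DirectSum}) we would get $\|\psi_n\|^2=\langle\tilde f^{(n)},\Theta_Ef^{(n)}\rangle\rightarrow0$, a contradiction.
\end{proof}

\end{appendix}

\end{document}
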